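\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ent}{\mathsf{H}}
\DeclareMathOperator{\had}{h}

\title{Asymptotics of the growth constant of $K_t$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The growth constant $\gamma_t$ is the number for which there are
$(\gamma_t+o(1))^n\,n!$ graphs on $n$ labelled vertices with no $K_t$ minor.
We prove that, as $t\to\infty$,
\[
\ln\gamma_t=(\beta+o(1))\,t\sqrt{\ln t},
\]
where $\beta=0.5296\ldots$ is an explicit constant. This determines the
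asymptotically optimal exponent in the theorem of Norine, Seymour, Thomas and
Wollan that proper minor-closed classes are small. We obtain the same exponent
for unlabelled graphs, and we describe the structure of almost all
$K_t$-minor-free graphs.
\end{abstract}

\section{Introduction}

Let $g_t(n)$ be the number of graphs with vertex set $[n]$ and no $K_t$ minor,
and let $u_t(n)$ be the number of such graphs up to isomorphism. Thus
$g_t(n)\le n!\,u_t(n)$. In 2006 Norine, Seymour, Thomas and Wollan~\cite{NSTW}
proved that proper minor-closed classes are \emph{small}: for every $t$ the
ratio $g_t(n)/n!$ grows at most exponentially in $n$. By a theorem of McDiarmid,
Steger and Welsh~\cite{MSW} it follows that for $t\ge3$ the \emph{growth constant}
\[
\gamma_t=\lim_{n\to\infty}\left(g_t(n)/n!\right)^{1/n}
\]
exists. Growth constants of other classes are defined in the same way, and much
is known about them.
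\begin{itemize}
\item Counting forests gives $\gamma_3=e$. Bodirsky, Gim\'enez, Kang and
Noy~\cite{BGKN} found that $\gamma_4\approx9.07$, and Gim\'enez and
Noy~\cite{GN} showed that planar graphs have growth constant $27.226\ldots$.
\item Bernardi, Noy and Welsh~\cite{BNW} studied the set of growth constants of
all minor-closed classes. An apex construction, which they attribute to
McDiarmid, gives $\gamma_{t+1}\ge2\gamma_t$.
\item Dvo\v{r}\'ak and Norine~\cite{DN} derived smallness from the existence of
small separators, and Amini, Fomin and Saurabh~\cite{AFS} proved that $u_t(n)$
is also at most exponential in $n$.
\end{itemize}

These results leave open how $\gamma_t$ depends on $t$. We know of no earlier
result that gives even the order of magnitude of $\ln\gamma_t$.

The corresponding extremal problem was solved long ago. Throughout the paper we
write
\[
\tau=t\sqrt{\ln t}.
\]
Kostochka~\cite{Kos} and Thomason~\cite{Tho84} proved that $K_t$-minor-free
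graphs have average degree $O(\tau)$, and Thomason~\cite{Tho01} showed that the
maximum is $(0.638\ldots+o(1))\tau$. We solve the counting problem to the same
accuracy. Let $\ent(p)=-p\ln p-(1-p)\ln(1-p)$ be the entropy function, and let
\begin{equation}\label{e:beta}
\beta=\max_{0<p<1}\frac{\ent(p)}{2\sqrt{-\ln(1-p)}}=0.5296\ldots.
\end{equation}

\begin{thm}\label{t:main}
As $t\to\infty$,
\[
\ln\gamma_t=(\beta+o(1))\,t\sqrt{\ln t}.
\]
\end{thm}

The maximum in \eqref{e:beta} is attained at a unique point
$p_*\approx0.196$ (Lemma~\ref{l:opt}). Put
\[
x_*=\frac1{\sqrt{-\ln(1-p_*)}}\approx2.140,
\qquad\text{so that}\qquad \beta=\frac{x_*\ent(p_*)}2 .
\]
The graphs that give the lower bound are easy to describe. Divide the vertices
into sets of size slightly less than $x_*\tau$, put a random graph with edge
probability $p_*$ on each set, and join the sets in a chain by single edges.

Our second result says that almost every $K_t$-minor-free graph resembles this
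example. A graph $J$ on $N$ vertices is \emph{$\zeta$-typical} if
$|N/\tau-x_*|\le\zeta$ and every $X\subseteq V(J)$ spans
$p_*\binom{|X|}2\pm\zeta N^2$ edges.

\begin{thm}\label{t:typical}
For every $\zeta>0$ there exist $\eps>0$ and $t_0$ with the following property.
Let $t\ge t_0$ and $n\ge t^2$, and let $G$ be a uniformly random
$K_t$-minor-free graph on $n$ vertices, labelled or unlabelled. With probability
at least $1-e^{-\eps\tau n}$, the graph $G$ has vertex-disjoint $\zeta$-typical
induced subgraphs that together contain all but at most $\zeta n$ vertices and
all but at most $\zeta\tau n$ edges.
\end{thm}

In particular, the average degree of a random $K_t$-minor-free graph is
$(p_*x_*+o(1))\tau$, where $p_*x_*\approx0.420$. This is about two thirds of the
maximum.

\subsection{Tools and the proof outline}

Theorem~\ref{t:main} and its unlabelled analogue follow from the next two
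statements.

\begin{thm}\label{t:lower}
For every $\eps>0$ there exists $t_0$ such that
$g_t(n)\ge n!\,e^{(\beta-\eps)\tau n}$ for all $t\ge t_0$ and $n\ge t^2$.
\end{thm}

\begin{thm}\label{t:upper}
For every $\eps>0$ there exists $t_0$ such that
$u_t(n)\le e^{(\beta+\eps)\tau n}$ for all $t\ge t_0$ and $n\ge1$.
\end{thm}

We take our strategy from the work of Norin and Rahman~\cite{NR} on
Hadwiger--Ramsey numbers. They cut a graph into parts of linear connectivity,
use the fact that each part has a complete minor at least as large as that of a
random graph with the same densities, and then optimize over the densities. In
our setting the quantity to be optimized is entropy.

We use the two estimates below, in which $\had(G)$ is the largest $t$ such that
$G$ has a $K_t$ minor. For a partition $(X_1,\dots,X_k)$ of a set of size $N$ we
write $\alpha_i=|X_i|/N$, and sums over $i,j$ range over all ordered pairs.

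\begin{thm}[{\cite[Theorem 1.4]{NR}}]\label{t:random}
Let $\xi>0$ and let $N$ be large in terms of $\xi$. Given a partition
$(X_1,\dots,X_k)$ of $[N]$ and numbers $0\le p_{ij}=p_{ji}\le1-\xi$, form $G$ by
joining vertices of $X_i$ and $X_j$ independently with probability $p_{ij}$.
Suppose that $L=\sqrt{-\sum_{i,j}\alpha_i\alpha_j\ln(1-p_{ij})}$ exceeds $\xi$.
Then $\had(G)\le(1+\xi)LN/\sqrt{\ln N}$ with probability at least $1-\xi$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{NR}}]\label{t:dense}
Let $\xi>0$ and let $N$ be large in terms of $\xi$. Let $G$ be a
$\xi N$-connected graph on $N$ vertices, and let $(X_1,\dots,X_k)$ be a partition
of $V(G)$ with all $\alpha_i\ge\xi$. Write $p_{ij}$ for the edge density between
$X_i$ and $X_j$, or inside $X_i$ if $i=j$. Then
\[
\had(G)\ge\frac N{\sqrt{\ln N}}
\left(\sqrt{-\sum_{i,j}\alpha_i\alpha_j\ln\max\{\xi,1-p_{ij}\}}-\xi\right).
\]
\end{thm}

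For $k=1$ these are due to Bollob\'as, Catlin and Erd\H{o}s~\cite{BCE} and to
Thomason~\cite[Theorem 4.1]{Tho01}, respectively. That case suffices for
Theorems~\ref{t:main} and~\ref{t:typical}. The general case is used in
Proposition~\ref{p:subgraph}.

Two difficulties arise in the proof of Theorem~\ref{t:upper}. The first is that
the decomposition in~\cite{NR} discards $\eps n^2$ edges. For us $n$ is
arbitrarily large compared with $t$, so this would discard everything. We prove
the following replacement. A \emph{$(C,\delta)$-piece} is a
$\delta\tau$-connected $K_t$-minor-free graph with at most $C\tau$ vertices.

\begin{thm}\label{t:structure}
For every $\eps>0$ there exist $C\ge1$, $\delta>0$ and $t_0$ such that, for
$t\ge t_0$, every $K_t$-minor-free graph on $n$ vertices has vertex-disjoint
induced $(C,\delta)$-pieces that together contain all but at most $\eps\tau n$ of
its edges.
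\end{thm}

The closest earlier result is the description, by Thomason~\cite{Tho01} and
Myers~\cite{Mye}, of the extremal $K_t$-minor-free graphs as essentially disjoint
unions of quasirandom graphs. We need a statement about all $K_t$-minor-free
graphs, because most of them are far from extremal.

The second difficulty is that the discarded edges must be counted as well. There
are $n^{\Omega(\eps\tau n)}$ sets of $\eps\tau n$ pairs of vertices, which is far
too many. We show that, up to isomorphism, every $K_t$-minor-free graph is a
subgraph of one of $e^{\eps\tau n}$ graphs with $O(\tau n/\eps)$ edges each
(Lemma~\ref{l:containers}). Inside such a graph it is cheap to specify both the
discarded edges and the vertex sets of the pieces.

We write $\vv(G)$ and $\ee(G)$ for the numbers of vertices and edges of $G$, and
$\dd(G)=\ee(G)/\vv(G)$. For real $k>0$, a graph is $k$-connected if its
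connectivity is at least $k$. The phrase ``for large $t$'' means that $t$ is
large in terms of all constants chosen so far. The threshold never depends
on~$n$.

\subsection*{AI disclosure}
This paper, including its proofs, was produced by an AI system. The proofs have
not been formally verified.

\section{Proof of Theorem~\ref{t:lower}}

We begin with the optimization problem. It will be convenient to use the
truncated functions
\[
\lambda(p)=-\ln\left(1-\min\{p,1/2\}\right)
\qquad\text{and}\qquad
f(p)=\frac{\ent(p)}{2\sqrt{\lambda(p)}},\quad f(0)=0,
\]
both of which are continuous on $[0,1]$.

\begin{lem}\label{l:opt}
The maximum in \eqref{e:beta} is attained at a unique point $p_*$, and
$p_*<1/2$. Moreover, $f(p)\le\beta$ on $[0,1]$, with equality only at $p_*$.
\end{lem}

\begin{proof}
Put $y=-\ln(1-p)$ and $a=-\ln p$. The derivative of $\ent(p)/\sqrt y$ has the
same sign as $2(1-p)y(a-y)-pa-(1-p)y$. Dividing this by $pa$ gives
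\[
\frac y{e^y-1}\left(2-\frac{2y+1}a\right)-1.
\]
Both factors in the product strictly decrease with $p$, and the first is
positive. The product tends to $2$ as $p\to0$ and is negative for $p\ge1/2$.
Hence the derivative changes sign exactly once, from positive to negative, at
some $p_*<1/2$. The function $f$ agrees with the function in \eqref{e:beta} on
$(0,1/2]$ and decreases on $[1/2,1]$, which gives the last assertion.
\end{proof}

The next two lemmas turn one random graph with no $K_t$ minor into many large
ones.

\begin{lem}\label{l:entropy}
Let $0<\xi<1$, and let $\Gamma$ be a graph with $M$ edges, where $M$ is large in
terms of $\xi$. Keep each edge of $\Gamma$ independently with probability $p_*$.
If the resulting graph lies in a set $\mc A$ with probability at least $1/2$,
then $|\mc A|\ge\frac14e^{(1-\xi)\ent(p_*)M}$.
\end{lem}

\begin{proof}
With probability at least $1/4$ the graph lies in $\mc A$ and has at least
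$(1-\xi)p_*M$ edges. As $p_*<1/2$, each such outcome has probability at most
\[
p_*^{(1-\xi)p_*M}(1-p_*)^{M-(1-\xi)p_*M}\le e^{-(1-\xi)\ent(p_*)M}.\qedhere
\]
\end{proof}

\begin{lem}\label{l:chain}
Let $n\ge N\ge3$, and let $\mc A$ be a set of $2$-connected graphs on $[N]$.
There are at least $n!\,N^{-n}|\mc A|^{\lfloor n/N\rfloor}$ graphs on $[n]$ in
which every $2$-connected block is isomorphic to a member of $\mc A$.
\end{lem}

\begin{proof}
Write $n=mN+s$ with $0\le s<N$. Choose an ordering of $[n]$ and graphs
$A_1,\dots,A_m\in\mc A$. Cut the first $mN$ vertices of the ordering into $m$
segments of length $N$, and copy $A_i$ onto the $i$th segment, preserving the
order. Join the first vertices of consecutive segments, and leave the last $s$
vertices isolated.

The segments are the $2$-connected blocks of the resulting graph. The graph
therefore determines them as sets, and determines their sequence up to reversal.
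So it arises from at most $2(N!)^ms!\le N^n$ orderings. The graph and the
ordering together determine $A_1,\dots,A_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
We may assume that $\eps$ is small. Let $\xi=\eps/5$ and
$N=\lfloor(1-\xi)x_*\tau\rfloor$. For large $t$ we have $t\le N\le\xi n$. By
Theorem~\ref{t:random} with $k=1$, with probability at least $1-\xi$,
\[
\had(G(N,p_*))\le\frac{(1+\xi)N}{x_*\sqrt{\ln N}}\le(1-\xi^2)t<t.
\]
Also, $G(N,p_*)$ is $2$-connected with probability tending to one. By
Lemma~\ref{l:entropy}, the set $\mc A$ of $2$-connected $K_t$-minor-free graphs
on $[N]$ satisfies
\[
\ln|\mc A|\ge(1-\xi)\ent(p_*)\binom N2-\ln4\ge(1-3\xi)\beta\tau N.
\]
A $2$-connected minor of a graph is a minor of one of its blocks, so the graphs
given by Lemma~\ref{l:chain} have no $K_t$ minor. Since
$N\lfloor n/N\rfloor\ge(1-\xi)n$ and $\ln N\le\xi\beta\tau$, we obtain
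$\ln(g_t(n)/n!)\ge(1-5\xi)\beta\tau n\ge(\beta-\eps)\tau n$.
\end{proof}

\section{Proof of Theorem~\ref{t:upper}}

We first prove Theorem~\ref{t:structure}. We then show that the cost of
describing a $K_t$-minor-free graph is essentially the cost of describing its
pieces, and finally we count the pieces.

We need four known results. Part~(iii) is \cite[Theorem 2.4]{NPS} with its
parameter $\delta$ equal to one.

\begin{thm}\label{t:tools}
There is an absolute constant $c\ge1$ such that the following hold for every
$t\ge3$ and every non-null graph $G$.
\begin{itemize}
\item[(i)] \textup{(Kostochka~\cite{Kos}, Thomason~\cite{Tho84})} If $G$ has no
$K_t$ minor, then $\dd(G)<c\tau$.
\item[(ii)] \textup{(Mader~\cite{Mad})} $G$ has a subgraph of connectivity at
least $\dd(G)/2$.
\item[(iii)] \textup{(Norin, Postle and Song~\cite{NPS})} Let $\dd(G)\ge c$,
$D>0$ and $s=D/\dd(G)$. Then $G$ has a minor $J$ with $\dd(J)\ge D$, or a
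subgraph $J$ with $\vv(J)\le cs^2D$ and $\dd(J)\ge\dd(G)/(cs)$.
\item[(iv)] \textup{(Norin and Postle~\cite{NP})} If $G$ has no $K_t$ minor and
is bipartite with parts $A$ and $B$, then
$\ee(G)\le c\tau\sqrt{|A||B|}+(t-2)\vv(G)$.
\end{itemize}
\end{thm}

The letter $c$ denotes this constant from now on. The next lemma is
\cite[Theorem 2.6]{NPS} with different parameters. Its proof is given in
Appendix~\ref{a:link}.

\begin{lem}\label{l:link}
For every $\eta>0$ there is an integer $M\ge1$ such that, for large $t$, every
$Mt$-connected graph containing $M$ vertex-disjoint $\eta\tau$-connected
subgraphs has a $K_t$ minor.
\end{lem}

It follows that a well-connected $K_t$-minor-free graph of large minimum degree
has few vertices. The connectivity required is only $O(t)=o(\tau)$, and this
will be important.

\begin{lem}\label{l:small}
For every $0<\eps<1$ there exist $C,M\ge1$ such that, for large $t$, every
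$Mt$-connected $K_t$-minor-free graph with minimum degree at least $\eps\tau$ has
at most $C\tau$ vertices.
\end{lem}

\begin{proof}
Let $s_0=8c/\eps$ and $\eta=1/(2s_0^2)$. Let $M$ be given by Lemma~\ref{l:link},
and put $C=Mc^2s_0^4$. Call a subgraph a \emph{core} if it is
$\eta\tau$-connected and has at most $c^2s_0^2\tau$ vertices.

Every $K_t$-minor-free graph $G'$ with $\dd(G')\ge\eps\tau/8$ contains a core. To
see this, apply Theorem~\ref{t:tools}(iii) with $D=c\tau$, so that $s\le s_0$.
The first outcome is excluded by~(i). The second gives a subgraph $J$ with
$\vv(J)\le c^2s_0^2\tau$ and $\dd(J)\ge\tau/s_0^2$, and $J$ contains a core
by~(ii).

Now let $G$ be as in the statement, with $n$ vertices. Take a maximal family of
vertex-disjoint cores in $G$. Let $A$ be the union of their vertex sets, and let
$B=V(G)\setminus A$. By Lemma~\ref{l:link} we have $|A|\le Mc^2s_0^2\tau$, and by
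maximality $\ee(G[B])\le\eps\tau n/8$. We bound the edges inside $A$ by~(i) and
the edges between $A$ and $B$ by~(iv). This gives
\[
\frac{\eps\tau n}2\le\ee(G)\le2c\tau\sqrt{|A|n}+tn+\frac{\eps\tau n}8 .
\]
For large $t$ we have $t\le\eps\tau/8$. Hence $\eps n/4\le2c\sqrt{|A|n}$, and so
$n\le s_0^2|A|\le C\tau$.
\end{proof}

We find well-connected subgraphs by splitting along small separations, in the
manner of Mader~\cite{Mad}. Part~(b) below is a variant of
\cite[Lemma 3.2]{NR}, and it is useful only when $n$ is not much larger than $D$.
Part~(a) is useful for every $n$, but its subgraphs may overlap.

\begin{lem}\label{l:split}
Let $k>0$ and $D\ge2k$, and let $G$ be a graph on $n$ vertices.
\begin{itemize}
\item[(a)] $G$ has $k$-connected induced subgraphs $J_1,\dots,J_m$ of minimum
degree at least $D$ that together contain all but at most $2Dn$ edges of $G$, and
that satisfy
\[
\sum_i\vv(J_i)-\Bigl|\bigcup_iV(J_i)\Bigr|\le\frac{2kn}D .
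\]
\item[(b)] $G$ has vertex-disjoint $k$-connected induced subgraphs that together
contain all but at most $Dn+2kn^2/D$ edges of $G$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), we maintain a list of induced subgraphs, initially consisting of $G$
alone, and we discard null graphs. We apply the following operations for as long
as possible.
\begin{itemize}
\item \emph{Deletion.} If a member $J$ has a vertex of degree less than $D$ in
$J$, delete that vertex from $J$.
\item \emph{Split.} If a member $J$ has minimum degree at least $D$ and is not
$k$-connected, choose a separation $(A,B)$ of $J$ with $|A\cap B|<k$ and with
$A\setminus B$ and $B\setminus A$ nonempty. Replace $J$ by $J[A]$ and $J[B]$.
\end{itemize}
Each operation replaces a graph by at most two smaller graphs, so the process
ends. Let $J_1,\dots,J_m$ be the final list.

We claim that a member with $v$ vertices gives rise to at most
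$\max\{0,(v-D)/(D-k)\}$ splits in total. We use induction on $v$. If the member
is never changed, or if the first operation on it is a deletion, this is
immediate. If the first operation is a split, then $|A|,|B|>D$ by the minimum
degree condition, and the number of splits is at most
\[
1+\frac{|A|-D}{D-k}+\frac{|B|-D}{D-k}\le\frac{v-D}{D-k}.
\]
This proves the claim. Thus there are at most $2n/D$ splits altogether.

A split increases the left side of the inequality in~(a) by less than $k$, and a
deletion does not increase it. This proves the inequality. A split also increases
the total order of the list by less than $k$, so there are at most
$n+2kn/D\le2n$ deletions. Edges are lost only in deletions, fewer than $D$ at a
time. This proves~(a).

For (b), run the same process, but in a split replace $J$ by $J[A\setminus B]$
and $J[B\setminus A]$. The members are now vertex-disjoint. The induction above
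still applies, since the new graphs are no larger than before. There are at most
$2n/D$ splits, each losing at most $kn$ edges, and at most $n$ deletions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
We may assume that $\eps<1$. Let $C$ and $M$ be given by Lemma~\ref{l:small} for
$\eps/5$, and put $D=\eps\tau/5$ and $\delta=\eps^2/(50C)$. Let $G$ be a
$K_t$-minor-free graph on $n$ vertices, where $t$ is large.

Apply Lemma~\ref{l:split}(a) with $k=Mt$. The graphs $J_1,\dots,J_m$ miss at most
$2Dn$ edges, and each has at most $C\tau$ vertices by Lemma~\ref{l:small}. Let
$U_i$ be the set of vertices of $J_i$ that belong to no $J_j$ with $j<i$. These
sets are disjoint, and $\sum_i|V(J_i)\setminus U_i|\le2Mtn/D$. The number of
edges lost in passing from the graphs $J_i$ to the graphs $G[U_i]$ is therefore
at most
\[
C\tau\cdot\frac{2Mtn}D=\frac{10CM}\eps\,tn\le Dn,
\]
where the last inequality holds because $t=o(\tau)$.

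Finally, apply Lemma~\ref{l:split}(b) with $k=\delta\tau$ to each $G[U_i]$. The
resulting subgraphs are $(C,\delta)$-pieces, and they miss at most
\[
\left(D+\frac{2\delta\tau\cdot C\tau}D\right)|U_i|=2D|U_i|
\]
edges of $G[U_i]$. In total we have lost at most $5Dn=\eps\tau n$ edges.
\end{proof}

We turn to the second difficulty. The next lemma and its corollary apply to any
minor-closed class $\mc G$ whose members satisfy $\ee(G)\le d\,\vv(G)$, where
$d\ge1$. Let $U(z)$ be the number of isomorphism types of graphs in $\mc G$ with
at most $z$ vertices, including the null graph.

The proof uses the familiar device of contracting connected sets and describing
a graph in terms of the quotient. The contracted sets cannot be kept small, as a
star shows. Instead we balance their sizes, and then use an estimate of Chiba and
Nishizeki~\cite{CN}.

\begin{lem}\label{l:containers}
For all integers $k\ge2$ and $n\ge1$ there is a family $\mc C$ of at most
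$2^nU(n/k)$ graphs on $[n]$, each with at most $5dkn$ edges, such that every
$n$-vertex graph in $\mc G$ is isomorphic to a spanning subgraph of a member of
$\mc C$.
\end{lem}

\begin{proof}
For every $m$ and every isomorphism type of $m$-vertex graphs in $\mc G$, fix one
representative with vertex set $[m]$.

Let $G\in\mc G$ have $n$ vertices. Choose a maximal family $B_1,\dots,B_m$ of
disjoint sets of size $k$ that induce connected subgraphs. Then $m\le n/k$. Call
the components of $G-\bigcup_iB_i$ \emph{fragments}. By maximality, every
fragment has fewer than $k$ vertices.

Let $P_0$ be the union of the fragments with no neighbour in $\bigcup_iB_i$.
Assign each other fragment to some $B_i$ in which it has a neighbour. Let $P_i$
be the union of $B_i$ and the fragments assigned to it, and let $s_i=|P_i|$. We
choose the assignment that minimizes $\sum_{i=1}^ms_i^2$. Suppose that a fragment
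with $a$ vertices lies in $P_i$ and has a neighbour in $B_j$, where $j\ne i$.
It could be moved to $P_j$, so $(s_i-a)^2+(s_j+a)^2\ge s_i^2+s_j^2$. As
$a<k\le s_j$, this gives
\begin{equation}\label{e:balance}
s_i\le s_j+a\le2s_j .
\end{equation}

Delete $P_0$ and contract each other $P_i$ to a vertex $i$. The result is a graph
$Q\in\mc G$, and after renumbering the sets $B_i$ we may assume that $Q$ is one
of the fixed representatives. Identify $V(G)$ with $[n]$ so that
$P_1,\dots,P_m,P_0$ are consecutive intervals in this order, $B_i$ consists of
the first $k$ elements of $P_i$, and every fragment is an interval. Let $\Gamma$
be the graph on $[n]$ in which distinct vertices $u$ and $v$ are adjacent
whenever
\begin{itemize}
\item[(1)] $|u-v|<k$, or
\item[(2)] $u\in P_i$ and $v\in B_i$ for some $i\in[m]$, or
\item[(3)] $u\in P_i$ and $v\in B_j$ for some $ij\in E(Q)$ with $s_i\le2s_j$.
\end{itemize}

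We check that $G\subseteq\Gamma$. An edge with no end in $\bigcup_iB_i$ lies
inside a fragment, and satisfies~(1). Any other edge inside a set $P_i$
satisfies~(2). An edge between $B_i$ and $B_j$, where $i\ne j$ and $s_i\le s_j$,
satisfies~(3). Every remaining edge joins a fragment in some $P_i$ to a set $B_j$
with $j\ne i$, and satisfies~(3) by~\eqref{e:balance}.

Conditions (1) and (2) contribute at most $kn$ edges each. In~(3), an edge $ij$
of $Q$ contributes at most $3k\min\{s_i,s_j\}$ edges, counting both orders of $i$
and $j$. Since every induced subgraph of $Q$ is in $\mc G$,
\[
\sum_{ij\in E(Q)}\min\{s_i,s_j\}
=\sum_{b\ge1}\ee\bigl(Q[\{i:s_i\ge b\}]\bigr)
\le d\sum_{b\ge1}|\{i:s_i\ge b\}|\le dn .
\]
Hence $\ee(\Gamma)\le2kn+3dkn\le5dkn$.

Let $\mc C$ be the family of all graphs $\Gamma$ obtained in this way. Each is
determined by $Q$ and by the subset $\{\max P_i:i\in[m]\}$ of $[n]$. Thus
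$|\mc C|\le2^nU(n/k)$.
\end{proof}

\begin{cor}\label{c:crude}
$U(z)\le2^{24dz}\le e^{17dz}$ for all $z\ge0$.
\end{cor}

\begin{proof}
It is enough to consider integers $z=n$, and we use induction. We have $U(0)=1$.
For $n\ge1$, apply Lemma~\ref{l:containers} with $k=2$ to each order up to $n$.
This gives
\[
U(n)\le(n+1)\,2^n\,U(n/2)\,2^{10dn}\le2^{12dn}\,U(n/2)\le2^{24dn}.\qedhere
\]
\end{proof}

Corollary~\ref{c:crude} already shows that $\ln\gamma_t=O(\tau)$. To obtain the
sharp constant we substitute it into Lemma~\ref{l:containers} with $k$ large.

A \emph{template} is a pair $(\mc V,F)$, where $\mc V$ is a family of disjoint
subsets of $[n]$ and $F$ is a set of pairs from $[n]$. Given $C$ and $\delta$, a
graph $G$ on $[n]$ \emph{fits} the template if $G[V]$ is a $(C,\delta)$-piece for
every $V\in\mc V$, and $F$ is the set of edges of $G$ lying in none of these
pieces. Such a graph is determined by the template and the pieces.

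\begin{lem}\label{l:templates}
For every $\eps>0$ there exist $C\ge1$ and $\delta>0$ with the following
property. For large $t$ and all $n\ge1$ there is a set of at most
$e^{\eps\tau n}$ templates $(\mc V,F)$, each with $|F|\le\eps\tau n$, such that
every $K_t$-minor-free graph on $n$ vertices is isomorphic to a graph that fits
one of them.
\end{lem}

\begin{proof}
Choose an integer $k\ge2$ with $17c/k\le\eps/4$, and put $K=5ck$. Choose
$0<\eta\le\min\{\eps,1\}$ with $\eta\ln(eK/\eta)\le\eps/4$. Let $C$ and $\delta$
be given by Theorem~\ref{t:structure} for $\eta$.

Apply Lemma~\ref{l:containers} to the class of $K_t$-minor-free graphs, with
$d=c\tau$. Every member of $\mc C$ has at most $K\tau n$ edges. By
Corollary~\ref{c:crude}, for large $t$,
\[
|\mc C|\le2^ne^{\eps\tau n/4}\le e^{\eps\tau n/2}.
\]

Let $G$ be a $K_t$-minor-free spanning subgraph of some $\Gamma\in\mc C$. By
Theorem~\ref{t:structure}, $G$ fits a template $(\mc V,F)$ with
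$|F|\le\eta\tau n$. Choose a spanning tree of each piece, and let $T$ be the set
of edges of these trees. Then $|T|\le n\le\eta\tau n$, and $\mc V$ consists of
the vertex sets of the nontrivial components of $([n],T)$. So the template is
determined by the two subsets $F$ and $T$ of $E(\Gamma)$.

For $0<a\le b$, a set of size at most $b$ has at most $(eb/a)^a$ subsets of size
at most $a$. Given $\Gamma$, there are therefore at most
$(eK/\eta)^{\eta\tau n}\le e^{\eps\tau n/4}$ choices for each of $F$ and $T$. In
total at most $e^{\eps\tau n}$ templates arise.
\end{proof}

It remains to count pieces. Theorem~\ref{t:dense} applies to them, and gives the
following constraint.

\begin{lem}\label{l:constraint}
Let $C\ge1$ and $\delta,\theta>0$, and let $t$ be large. Let $J$ be a
$(C,\delta)$-piece with $N=x\tau$ vertices. Then every partition of $V(J)$ with
all $\alpha_i\ge\theta$ satisfies
\[
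x\sqrt{\sum_{i,j}\alpha_i\alpha_j\lambda(p_{ij})}\le1+\theta .
\]
In particular, if $\ee(J)=p\binom N2$, then $x\sqrt{\lambda(p)}\le1+\theta$.
\end{lem}

\begin{proof}
Let $L$ denote the square root above, and put
$\xi=\min\{1/2,\delta/C,\theta/(2C)\}$. The graph $J$ is $\xi N$-connected, and
$N>\delta\tau$ is large. Since $\lambda(p)\le-\ln\max\{\xi,1-p\}$ for all $p$,
Theorem~\ref{t:dense} gives $t>(L-\xi)N/\sqrt{\ln N}$. As $N\le C\tau$, it
follows that
\[
xL\le\sqrt{\ln N/\ln t}+C\xi\le1+\theta .\qedhere
\]
\end{proof}

For $N=x\tau$, the number of graphs on $[N]$ with exactly $p\binom N2$ edges is
at most
\begin{equation}\label{e:count}
\exp\left(\ent(p)\binom N2\right)\le\exp\left(\frac{x\ent(p)}2\,\tau N\right),
\qquad\text{where}\qquad
\frac{x\ent(p)}2=x\sqrt{\lambda(p)}\cdot f(p).
\end{equation}

\begin{cor}\label{c:pieces}
Let $C\ge1$ and $\delta,\eps>0$. For large $t$ and every $N$, there are at most
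$e^{(\beta+\eps)\tau N}$ graphs on $[N]$ that are $(C,\delta)$-pieces.
\end{cor}

\begin{proof}
Apply Lemma~\ref{l:constraint} with $\theta=\eps/2$. By Lemma~\ref{l:opt}, every
density $p$ that occurs satisfies
$x\ent(p)/2\le(1+\theta)\beta\le\beta+\eps/2$. There are at most
$N^2\le e^{\eps\tau N/2}$ values of $p$, and we sum \eqref{e:count} over them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Apply Lemma~\ref{l:templates} and then Corollary~\ref{c:pieces}, both with
$\eps/2$ in place of $\eps$. There are at most $e^{\eps\tau n/2}$ templates. The
number of graphs that fit a given template $(\mc V,F)$ is at most
\[
\prod_{V\in\mc V}e^{(\beta+\eps/2)\tau|V|}\le e^{(\beta+\eps/2)\tau n}.
\]
Hence $u_t(n)\le e^{(\beta+\eps)\tau n}$.
\end{proof}

\section{Proof of Theorem~\ref{t:typical}}

We need a stability version of Corollary~\ref{c:pieces}, in which the saving does
not depend on $C$ or $\delta$.

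\begin{lem}\label{l:stability}
For every $0<\zeta\le1/5$ there exists $0<\sigma<\beta$ such that the following
holds for all $C\ge1$ and $\delta>0$. For large $t$ and every $N$, at most
$e^{(\beta-\sigma)\tau N}$ of the $(C,\delta)$-pieces on $[N]$ fail to be
$\zeta$-typical.
\end{lem}

\begin{proof}
Consider pairs $x>0$ and $p\in[0,1]$ that satisfy
\begin{equation}\label{e:near}
x\sqrt{\lambda(p)}\le1+\sigma
\qquad\text{and}\qquad
x\sqrt{\lambda(p)}\,f(p)\ge\beta-2\sigma .
\end{equation}
As $\sigma\to0$, these inequalities force $f(p)\to\beta$ and
$x\sqrt{\lambda(p)}\to1$. By Lemma~\ref{l:opt} and continuity, they then force
$p\to p_*$ and $x\to x_*$. So we can fix $0<\sigma\le\zeta^2/4$ such that
\eqref{e:near} implies $|p-p_*|\le\zeta$ and $|x-x_*|\le\zeta$.

Let $N=x\tau$, and let $p$ be the density of some $(C,\delta)$-piece on $[N]$.
The first inequality in \eqref{e:near} holds for large $t$, by
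Lemma~\ref{l:constraint}. We claim that at most $e^{(\beta-2\sigma)\tau N}$
graphs on $[N]$ have density $p$ and are not $\zeta$-typical. If the second
inequality in \eqref{e:near} fails, this follows from \eqref{e:count}.

Suppose that it holds. Then $|x-x_*|\le\zeta$, and in particular $N\ge\tau$. As
$|p-p_*|\le\zeta$, a graph that is not $\zeta$-typical has a set $X$ whose number
of edges differs from $p\binom{|X|}2$ by more than $\zeta N^2/2$. By Hoeffding's
inequality and the union bound, $G(N,p)$ has such a set with probability at most
$2^{N+1}e^{-\zeta^2N^2}$. Every graph of density $p$ has probability
$\exp(-\ent(p)\binom N2)$ in $G(N,p)$, and
$x\ent(p)/2\le(1+\sigma)\beta\le\beta+\sigma$. The number of graphs in question
is therefore at most
\[
2^{N+1}e^{(\beta+\sigma-\zeta^2)\tau N}\le e^{(\beta-2\sigma)\tau N},
\]
as claimed. Summing over the at most $N^2\le e^{\sigma\tau N}$ values of $p$
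proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:typical}]
We may assume that $\zeta\le1/5$. Let $\sigma$ be given by
Lemma~\ref{l:stability}, and put $\zeta'=\zeta/(2c)$ and $\eps=\sigma\zeta'/5$.
Take $C$, $\delta$ and the templates from Lemma~\ref{l:templates} for this
$\eps$. Call a $K_t$-minor-free graph on $n$ vertices \emph{bad} if it does not
have the structure described in the theorem.

Suppose that a $K_t$-minor-free graph fits one of the templates, and that at most
$\zeta'n$ of its vertices lie outside its $\zeta$-typical pieces. By
Theorem~\ref{t:tools}(i), its other pieces have at most $c\tau\zeta'n$ edges in
total. So at most $(c\zeta'+\eps)\tau n\le\zeta\tau n$ edges lie outside the
typical pieces, and the graph is not bad.

To count bad graphs up to isomorphism, we choose a template and then decide which
of its sets carry typical pieces. There are at most
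$e^{\eps\tau n}2^n\le e^{2\eps\tau n}$ ways to do this. By the previous
paragraph, the number $a$ of vertices outside these sets exceeds $\zeta'n$. By
Corollary~\ref{c:pieces} and Lemma~\ref{l:stability}, the number of ways to
choose the pieces is at most
\[
e^{(\beta+\eps)\tau(n-a)+(\beta-\sigma)\tau a}
\le e^{(\beta+\eps-\sigma\zeta')\tau n}=e^{(\beta-4\eps)\tau n}.
\]
Hence there are at most $e^{(\beta-2\eps)\tau n}$ unlabelled bad graphs, and at
most $n!$ times as many labelled ones. On the other hand,
$u_t(n)\ge g_t(n)/n!\ge e^{(\beta-\eps)\tau n}$ by Theorem~\ref{t:lower}. In both
models the proportion of bad graphs is at most $e^{-\eps\tau n}$.
\end{proof}

\section{Conclusion}

Lemma~\ref{l:templates} reduces the enumeration of $K_t$-minor-free graphs to the
enumeration of pieces. It does the same for every subclass that is closed under
taking induced subgraphs. We record two further applications, which are proved in
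Appendix~\ref{a:ext}.

The first concerns excluded minors other than $K_t$. For a graph $H$ on $t$
vertices, Myers and Thomason~\cite{MT} introduced the parameter
\[
\mu(H)=\min\Bigl\{\frac1t\sum_{v\in V(H)}w(v)\;:\;w\ge0,\quad
\sum_{uv\in E(H)}t^{-w(u)w(v)}\le t\Bigr\}\le1,
\]
which they denote by $\gamma(H)$. They showed that it governs the maximum density
of $H$-minor-free graphs. It governs their number as well.

\begin{prop}\label{p:minor}
Fix $\mu_0>0$. Uniformly over $2$-connected graphs $H$ on $t$ vertices with
$\mu(H)\ge\mu_0$, the growth constant of the class of $H$-minor-free graphs is
$\exp\bigl((\beta\mu(H)+o(1))\tau\bigr)$ as $t\to\infty$.
\end{prop}

In the second application we also exclude a subgraph. Here the optimal pieces are
random multipartite graphs, so we need Theorems~\ref{t:random}
and~\ref{t:dense} with several parts.

\begin{prop}\label{p:subgraph}
Fix a graph $R$ with chromatic number $r+1\ge3$. As $t\to\infty$, uniformly over
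$n\ge t^2$, the number of graphs on $[n]$ with no $K_t$ minor and no subgraph
isomorphic to $R$ is
\[
n!\,\exp\left(\bigl(\beta\sqrt{1-1/r}+o(1)\bigr)\tau n\right).
\]
\end{prop}

Our arguments give no useful rate for the error term in Theorem~\ref{t:main}. They
also do not give a sharp constant for excluded minors $H$ with $\mu(H)\to0$,
although Corollary~\ref{c:crude} applies to those classes.

The table compares three choices of the edge probability $p$ in a random piece of
the largest possible order, $x\tau$ with $x=1/\sqrt{-\ln(1-p)}$. The last three
columns are in units of $\tau$, and all entries are rounded.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l c c c c}
\hline
 & $p$ & order & average degree & entropy per vertex\\
\hline
most edges~\cite{Tho01} & $0.715$ & $0.892$ & $0.638$ & $0.266$\\
uniform random graph & $0.500$ & $1.201$ & $0.601$ & $0.416$\\
most graphs (Theorem~\ref{t:main}) & $0.196$ & $2.140$ & $0.420$ & $0.530$\\
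\hline
\end{tabular}
\end{center}

\appendix

\section{Proof of Lemma~\ref{l:link}}\label{a:link}

We follow the proof of \cite[Theorem 2.6]{NPS}, which in turn adapts an argument
of Thomason~\cite{Tho01}. A \emph{$K_s$ model} is a family of $s$ disjoint,
connected, pairwise adjacent vertex sets, called \emph{branch sets}. There is an
absolute constant $c'\ge3$ for which the following two statements hold.
\begin{itemize}
\item[(L1)] \cite[Lemma 3.5]{NPS} Let $\ell\ge s\ge2$, and let $J$ have
connectivity at least $c'\max\{\ell,s\sqrt{\ln s}\}$. Let $r_1,\dots,r_s$,
$a_1,\dots,a_\ell$, $b_1,\dots,b_\ell$ be vertices of $J$, distinct except that
$a_i=b_i$ is allowed. Then $J$ contains a $K_s$ model with one $r_i$ in each
branch set, together with disjoint $a_i$--$b_i$ paths $(i\in[\ell])$ that avoid
the model.
\item[(L2)] (\cite{BT}, see \cite[Theorem 3.4]{NPS}) Let $J$ be
$c'\ell$-connected, and let $S_1,\dots,S_m$ be disjoint nonempty vertex sets of
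total size at most $\ell$. Then $J$ has disjoint connected subgraphs containing
$S_1,\dots,S_m$, respectively.
\end{itemize}
Statement (L1) also holds with fewer than $\ell$ pairs $(a_i,b_i)$, since we can
add dummy pairs.

\begin{proof}[Proof of Lemma~\ref{l:link}]
Choose an integer $y\ge\max\{4,4c'/\eta\}$, and let $M=y^2$. Put
$q=\lceil t/y\rceil$ and $\ell=qy(y-1)$. For large $t$ we have
$2q\le4t/y\le t$ and $2q\le\ell\le Mt$, and so
\begin{equation}\label{e:link}
c'\max\bigl\{\ell,\,2q\sqrt{\ln(2q)}\bigr\}\le\eta\tau .
\end{equation}

Name $\binom y2+1$ of the given subgraphs $J_0$ and $J_{\{i,j\}}$, where
$\{i,j\}$ ranges over the two-element subsets of $[y]$. Choose $2q$ vertices in
each $J_{\{i,j\}}$, which makes $\ell$ vertices in all. By Menger's theorem there
are $\ell$ disjoint paths from these vertices to $J_0$, each meeting $J_0$ only
in its last vertex. Denote the paths that start in $J_{\{i,j\}}$ by $P^a_{ij}$
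and $P^a_{ji}$, for $a\in[q]$. We say that these paths \emph{belong} to
$J_{\{i,j\}}$.

We process the graphs $J=J_{\{i,j\}}$ one at a time. First shorten each path that
belongs to $J$ so that it starts at its last vertex in $J$, and let
$r_1,\dots,r_{2q}$ be the new starting vertices. For each other path that meets
$J$, record its first and last vertices in $J$ as a pair. By \eqref{e:link} we
can apply (L1) to these vertices and pairs. For each recorded pair, replace the
segment between its two vertices by the path that (L1) provides.

The $\ell$ paths remain disjoint, and each still meets $J_0$ only in its last
vertex. The $K_{2q}$ model in $J$ meets them only in $r_1,\dots,r_{2q}$. The
paths that do not belong to $J$ keep their ends, and every vertex added to a path
lies in $J$. So the models constructed earlier are unaffected.

When all the graphs have been processed, apply (L2) in $J_0$. It gives disjoint
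connected subgraphs $C^a_i$, for $i\in[y]$ and $a\in[q]$, such that $C^a_i$
contains the last vertices of the paths $P^a_{ij}$ with $j\ne i$. Let $B^a_i$ be
the union of $C^a_i$, these $y-1$ paths, and the branch sets containing their
first vertices. The sets $B^a_i$ are disjoint and connected. Two distinct sets
$B^a_i$ and $B^b_j$ are adjacent in $J_{\{i,j\}}$ if $i\ne j$, and in any
$J_{\{i,j'\}}$ if $i=j$. They form a $K_{qy}$ model, and $qy\ge t$.
\end{proof}

\section{Proofs of Propositions~\ref{p:minor} and~\ref{p:subgraph}}\label{a:ext}

For Proposition~\ref{p:minor} we replace Theorems~\ref{t:random}
and~\ref{t:dense} by the following result.

\begin{thm}[Myers and Thomason~\cite{MT}]\label{t:MT}
Let $\xi>0$ and let $t$ be large in terms of $\xi$. Let $H$ be a graph on $t$
vertices with $\mu(H)\ge\xi$, let $\xi\le p\le1-\xi$, and let
$N=\lfloor\mu(H)\tau/\sqrt{-\ln(1-p)}\rfloor$. Then $G(N,p-\xi)$ has an $H$ minor
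with probability less than $\xi$, while every $\xi N$-connected graph on $N$
vertices with edge density at least $p+\xi$ has an $H$ minor.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{p:minor}]
Write $\mu=\mu(H)$. The growth constant exists because $H$ is $2$-connected;
see~\cite{BNW}.

For the lower bound, fix a small $\xi>0$ and apply Theorem~\ref{t:MT} with
$p=p_*+\xi$. By Lemma~\ref{l:entropy}, the number of $2$-connected
$H$-minor-free graphs on $[N]$ is at least
\[
\frac14\exp\left((1-\xi)\ent(p_*)\binom N2\right)=e^{(\beta\mu-O(\xi))\tau N}.
\]
Lemma~\ref{l:chain} shows that the logarithm of the growth constant is at least
$(\beta\mu-O(\xi))\tau-\ln N$.

For the upper bound, fix $\eps>0$ and take $C$ and $\delta$ from
Lemma~\ref{l:templates}, which applies because $H$-minor-free graphs have no
$K_t$ minor. We claim that, for large $t$, every $H$-minor-free
$(C,\delta)$-piece with $N=x\tau$ vertices and density $p$ satisfies
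$x^2\lambda(p)\le(1+\eps)\mu^2$.

Suppose not, and define $p'$ by $-\ln(1-p')=\mu^2/x^2$. Then
$1-e^{-\mu_0^2/C^2}\le p'<1/2$ and
$\lambda(p)-\lambda(p')\ge\eps\mu_0^2/C^2$. As $\lambda$ is nondecreasing and
$2$-Lipschitz, we have $p\ge p'+\eps\mu_0^2/(2C^2)$. Theorem~\ref{t:MT}, applied
with $p'$ and a sufficiently small constant $\xi$, gives an $H$ minor. This
contradiction proves the claim.

By \eqref{e:count} and Lemma~\ref{l:opt}, there are at most
$e^{(\beta\mu+\eps)\tau N}$ such pieces on $[N]$. Multiplying over the sets of a
template and summing over the templates, we find at most
$e^{(\beta\mu+2\eps)\tau n}$ unlabelled $H$-minor-free graphs on $n$ vertices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:subgraph}]
Write $\rho=1-1/r$.

For the lower bound, fix a small $\xi>0$, and let $N$ be the largest multiple of
$r$ not exceeding $(1-\xi)x_*\tau/\sqrt\rho$. Keep each edge of a balanced
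complete $r$-partite graph on $[N]$ with probability $p_*$. The resulting graph
is $2$-connected with probability tending to one. By Theorem~\ref{t:random} with
$L=\sqrt\rho/x_*$, it has no $K_t$ minor with probability at least $1-\xi$.
Lemma~\ref{l:entropy} with $M=\rho N^2/2$ gives at least
$e^{(1-3\xi)\beta\sqrt\rho\,\tau N}$ graphs with both properties. Apply
Lemma~\ref{l:chain} to them. The resulting graphs are $r$-colourable, since all
their blocks are, and so they do not contain $R$. As in the proof of
Theorem~\ref{t:lower}, there are at least
$n!\,e^{(1-5\xi)\beta\sqrt\rho\,\tau n}$ of them.

For the upper bound, fix $\eps>0$ and take $C$ and $\delta$ from
Lemma~\ref{l:templates}. Let $\eta>0$ be small in terms of $\eps$ and $C$. We use
a standard consequence of the regularity lemma, the embedding lemma and Tur\'an's
theorem, as in~\cite{EFR}. There exists $k_0=k_0(\eta,R)$ such that every
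sufficiently large graph with no copy of $R$ has a partition into at most $k_0$
parts, of sizes differing by at most one, for which
\[
\sum_{i,j\,:\,p_{ij}>\eta}\alpha_i\alpha_j\le\rho+\eta .
\]

Take such a partition of a $(C,\delta)$-piece with $N=x\tau$ vertices and no copy
of $R$. By Lemma~\ref{l:opt} we have $\ent(p)\le2\beta\sqrt{\lambda(p)}$ for all
$p$. We use this bound for the pairs with $p_{ij}>\eta$, and then apply the
Cauchy--Schwarz inequality and Lemma~\ref{l:constraint} with
$\theta=\min\{\eta,1/(2k_0)\}$. This gives
\begin{align*}
\frac x2\sum_{i,j}\alpha_i\alpha_j\ent(p_{ij})
&\le\frac{C\ent(\eta)}2
 +\beta\sqrt{\rho+\eta}\cdot x\sqrt{\sum_{i,j}\alpha_i\alpha_j\lambda(p_{ij})}\\
&\le\frac{C\ent(\eta)}2+\beta(1+\eta)\sqrt{\rho+\eta}
 \le\beta\sqrt\rho+\frac\eps2 .
\end{align*}
There are $e^{O(N)}$ choices for the partition of $[N]$ and for the densities
$p_{ij}$. Each choice is realized by at most
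$\exp\bigl(\frac{N^2}2\sum_{i,j}\alpha_i\alpha_j\ent(p_{ij})\bigr)$ graphs. So,
for large $t$, there are at most $e^{(\beta\sqrt\rho+\eps)\tau N}$ pieces on
$[N]$ with no copy of $R$. By Lemma~\ref{l:templates}, the number of graphs
counted in the proposition is at most $n!\,e^{(\beta\sqrt\rho+2\eps)\tau n}$.
\end{proof}

\end{document}
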